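\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\Gamma}
\newcommand{\GH}{\mathfrak H}
\newcommand{\BA}{\mathbf A}
\newcommand{\BD}{\mathbf D}
\newcommand{\BE}{\mathbf E}
\newcommand{\BR}{\mathbf R}
\newcommand{\ba}{\mathbf a}
\newcommand{\CD}{\mathcal D}
\newcommand{\CM}{\mathcal M}
\newcommand{\CW}{\mathcal W}
\newcommand{\SP}{\mathsf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\vare}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Localization in irreversible quantum graphs]
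{Smilansky's model with infinitely many oscillators: localization
without disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a quantum particle on an infinite metric graph, coupled as
in Smilansky's model to infinitely many harmonic oscillators. For a
periodic graph with an oscillator at each vertex we prove that the
critical coupling marks a sharp self-trapping transition. Below it
there are ballistic states. Above it every state stays localized for
all time, although the Hamiltonian is translation invariant. Away
from a discrete set of energies the spectrum is absolutely continuous
and exponential dynamical localization holds. On the line there are
no bound states, and the particle is captured by one of the
oscillators with probability one. The localization results do not
require periodicity.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

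Smilansky \cite{SM} proposed to make the dynamics on a quantum graph
irreversible by coupling some of its vertices to harmonic
oscillators. The case of one oscillator was analysed in
\cite{S1,NS}, and that of two oscillators by Evans and Solomyak
\cite{ESI,ESII}. In this paper the oscillators form an infinite
medium. This raises a question which a finite system cannot pose:
does the spectral transition found in these papers change the way in
which the particle travels through the medium? We show that above the
transition it does not travel at all.

Let $\G$ be a metric graph with at most countably many edges. We
assume that the degrees $d_v\ge1$ of the vertices are bounded and
that all edges have length at least $4l$, for some $l>0$. An
oscillator is attached to each vertex of a non-empty set $V$.
Formally, the system is given by
\begin{equation}\label{formal}\begin{split}
&\mathcal AU=-U''_{x^2}+\sum_{v\in V}\frac{\nu_v^2}2
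\bigl(-U''_{q_v^2}+q_v^2U-U\bigr),\\
&[U'_x](v,q)=\alpha_vq_vU(v,q),\qquad v\in V.
\end{split}\end{equation}
Here $[u'](v)$ is the sum of the outgoing derivatives of $u$ at $v$,
and the Kirchhoff condition is imposed at the other vertices. The
zero-point energies have been subtracted. The numbers
$\alpha_v,\nu_v$ lie in a compact subset of $(0,\infty)$. We put
\[
\beta_v=\frac{\alpha_v}{\sqrt2},\qquad
\mu_v=\frac{d_v\nu_v}{\alpha_v\sqrt2}.
\]
For $d_v=2$ the latter is the parameter $\mu$ of \cite{ESII}. Strong
coupling corresponds to $\mu_v<1$.

To give a meaning to \eqref{formal} we expand in Hermite functions.
Let $\CM$ be the set of finitely supported maps $m:V\to\N_0$, let
$e_v\in\CM$ be the indicator of $v$, and set
\[
|m|=\sum_v m_v,\qquad r_m=\sum_v\nu_v^2m_v,\qquad L_mu=-u''+r_mu.
\]
The Hilbert space is $\GH=\ell^2(\CM;L^2(\G))$. We write
$U\sim\{u_m\}$ for its elements and $U_n=\{u_m\}_{|m|=n}$ for the
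part of $U$ with $n$ quanta. Let $\CW$ be the space of continuous
functions $u\in L^2(\G)$ which are of class $H^2$ on each edge, have
$u''\in L^2(\G)$, and satisfy $[u'](v)=0$ at all vertices $v\notin V$.

\begin{defn}
The operator $\BA$ acts as $\BA U\sim\{L_mu_m\}$. Its domain $\CD$
consists of those $U\in\GH$ for which all $u_m\in\CW$,
$\sum_m\|L_mu_m\|^2<\infty$, and
\begin{equation}\label{match}
[u_m'](v)=\beta_v\bigl(\sqrt{m_v+1}\,u_{m+e_v}(v)
+\sqrt{m_v}\,u_{m-e_v}(v)\bigr),\quad v\in V,\ m\in\CM.
\end{equation}
\end{defn}

This operator is always self-adjoint (Proposition \ref{sa}). We
denote its spectral measure by $\BE$ and put $U(t)=e^{-it\BA}U$. For
a Borel set $X\subset\G$, $\one_X$ is multiplication by its
indicator. The measure $\SP_U(X)=\|\one_XU\|^2$ is the distribution
of the position of the particle in the state $U$.

The simplest infinite system is the chain $\G=\R$, $V=\Z$ of
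identical oscillators, with $\mu_v=\mu$. For this chain our results
say the following.

\vskip0.2cm
{\it If $\mu>1$, all states of low energy move ballistically. If
$\mu<1$, the spectrum is purely absolutely continuous and fills $\R$,
and for every $U\in\GH$ with $\|U\|=1$
\[
\SP_{U(t)}\to\sum_{v\in\Z}p_v\delta_v\quad(t\to+\infty),
\qquad\text{where}\quad\sum_{v\in\Z}p_v=1.
\]}

The general statements involve a set of exceptional energies. Let
$\BD$ be the self-adjoint operator $-d^2/dx^2$ in $L^2(\G)$ with
domain $\{u\in\CW:u|_V=0\}$, and let
\[
\Sigma=\text{the closure of }\ \sigma(\BD)+\{r_m:m\in\CM\}.
\]
Suppose that $V$ cuts $\G$ into compact pieces of finitely many
shapes, and that $\nu_v$ takes finitely many values. Then $\Sigma$
has no finite accumulation points. This covers every periodic system
with an oscillator at each vertex, as well as homogeneous trees and
many aperiodic graphs. For the chain,
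$\Sigma=\{\pi^2j^2+\nu^2n:j\in\N,\ n\in\N_0\}$.

Our main result is the following.

\begin{thm}\label{loc}
Let $\sup_v\mu_v<1$, and let $I$ be a compact interval disjoint from
$\Sigma$. Then $I\subset\sigma(\BA)$, and the spectrum of $\BA$ in
$I$ is purely absolutely continuous. There are $C,\eta>0$ with the
following properties.

\noindent{\rm 1.} For all Borel sets $X,Y\subset\G$ and all Borel
functions $\varphi$ which vanish outside $I$ and satisfy
$|\varphi|\le1$,
\begin{equation}\label{dl}
\|\one_X\varphi(\BA)\one_Y\|\le Ce^{-\eta\dist(X,Y)}.
\end{equation}
In particular, this bound holds for $\one_Xe^{-it\BA}\BE(I)\one_Y$,
uniformly in $t\in\R$.

\noindent{\rm 2.} For all $U\in\BE(I)\GH$ and $L\ge2$,
\begin{equation}\label{soj}
\int_\R\sum_{n\le L}\|U(t)_n\|^2dt\le C\|U\|^2\log L.
\end{equation}
\end{thm}

The estimate \eqref{dl} is a deterministic version of the strong
exponential dynamical localization known for random operators
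\cite{AW}. There it comes with point spectrum. Here it is compatible
with continuous spectrum because the state escapes to infinity in the
number of quanta. By \eqref{soj}, it does so exponentially fast.

When $\Sigma$ is countable we can describe all states. Let $\G^v$ be
the star of radius $2l$ centred at $v\in V$, and let $\G^\circ$ be
the disjoint union of these stars. Denote by $\BA^\circ$ the operator
defined as above for the graph $\G^\circ$ and the same oscillators.
It acts in a subspace $\GH^\circ\subset\GH$. Under $\BA^\circ$ the
particle is confined to one star and interacts with one oscillator.

\begin{thm}\label{capt}
Let $\sup_v\mu_v<1$, and let $\Sigma$ be countable.

\noindent{\rm 1.} $\sigma_{a.c.}(\BA)=\R$, there is no singular
continuous spectrum, and all eigenvalues lie in $\Sigma$. If $U$ is
an eigenvector, then $U_n=0$ for large $n$.

\noindent{\rm 2.} For every $U\in\GH$ and $\vare>0$ there is a
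compact set $X\subset\G$ such that $\SP_{U(t)}(\G\setminus X)<\vare$
for all $t\in\R$.

\noindent{\rm 3.} There are unitary operators
$\Omega_\pm:\GH_{a.c.}\to\GH^\circ_{a.c.}$ between the absolutely
continuous subspaces of $\BA$ and $\BA^\circ$ such that, for
$U\in\GH_{a.c.}$ and $t\to\pm\infty$,
\begin{equation}\label{lim}
\|U(t)-e^{-it\BA^\circ}\Omega_\pm U\|\to0,\qquad
\SP_{U(t)}\to\sum_{v\in V}\|\one_{\G^v}\Omega_\pm U\|^2\delta_v.
\end{equation}
The measures converge on all bounded continuous functions.
\end{thm}

Eigenvalues do occur on some graphs. For example, on the square
lattice with unit edges take $u_0=\sin\pi x$ along the boundary of
one face and zero elsewhere, and $u_m=0$ for $m\ne0$. On the line
they are absent, for any set $V$ satisfying our assumptions.

\begin{thm}\label{line}
If $\G=\R$ and $\sup_v\mu_v<1$, then $\BA$ has no eigenvalues.
\end{thm}

Finally, the threshold $\mu=1$ is sharp. We call the system
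{\it periodic} if $\G$ is connected and a group $\Z^s$, $s\ge1$, acts
on it freely by isometric automorphisms, with compact quotient,
preserving $V$, $\alpha$ and $\nu$.

\begin{thm}\label{ball}
Let the system be periodic, $\min_v\mu_v>1$, and $o\in\G$. Then
$\lambda_0=\inf\sigma(\BA)$ is finite. There is $\vare>0$ such that
for every $U$ in the (non-zero) subspace
$\BE([\lambda_0,\lambda_0+\vare))\GH$
\begin{equation}\label{bal}
\lim_{c\downarrow0}\ \limsup_{|t|\to\infty}\
\SP_{U(t)}\{x:\dist(x,o)\le c|t|\}=0.
\end{equation}
\end{thm}

We do not treat the critical value $\mu_v=1$, or mixtures of weakly
and strongly coupled oscillators.

\vskip0.2cm
Let us compare these statements with earlier work. For one oscillator
Theorem \ref{line} is due to Naboko and Solomyak \cite{NS}. For two
oscillators on the line, \cite{ESII} deals with the eigenvalues at
weak coupling, while \cite{ESI} proves completeness of the wave
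operators with respect to a graph cut into one-oscillator pieces. The
operator $\BA^\circ$ is modelled on that construction. The trace
class argument of \cite{ESI} is not available when the cuts are
repeated throughout an infinite graph. Guarneri \cite{G1} proved
exponential growth of the oscillator energy and convergence of
$\SP_{U(t)}$ to a point mass for one oscillator on a circle. He
extended the latter result to finitely many oscillators, assuming
completeness of the wave operators. The periodic model of
\cite{G2,SM2} has infinitely many contact points, but they all share
one oscillator. We know of no earlier results for infinitely many
oscillators.

A periodic system of our type is a polaron model, close to that of
Holstein. For the usual Holstein and Fr\"ohlich polarons the ground
state is delocalized at every coupling, and there is no sharp
self-trapping transition \cite{L,GL}. In the present model such a
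transition takes place, at the coupling at which the ground state is
lost.

As in \cite{NS,ESI}, the values of $U$ at the vertices satisfy a
three-term recurrence. We order it by the total number of quanta and
study its Tur\'an determinant. This is a familiar tool for Jacobi
matrices; see \cite{Sw} for the block case, where the off-diagonal
blocks are assumed to be invertible. In our case they are not. The
main point is that the determinant nevertheless obeys two
inequalities, in the spirit of Kato's growth estimates \cite{K1},
which involve only norms summed over {\it all} vertices
(section \ref{tur}). They give a limiting absorption principle with
no weight in the variable $x$. The method of Combes and Thomas
\cite{CT} can then be used inside the continuous spectrum
(section \ref{pl}).

Below $C,c$ denote positive constants, and $\langle n\rangle=n+1$.

\section{The operator $\BA$}\label{op}

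\subsection{Estimates for one component.}
For $u\in\CW$ put $\gamma u=u|_V$ and $\partial u=[u']|_V$. Since the
edge lengths are bounded below and the degrees are bounded, the norms
of $u'$ in $L^2(\G)$ and of $\gamma u,\partial u$ in $\ell^2(V)$ do
not exceed $C(\|u\|+\|u''\|)$. Green's formula reads
\begin{equation}\label{green}
(-u'',w)=(u',w')+(\partial u,\gamma w),\qquad u,w\in\CW.
\end{equation}
For $\delta>0$ let $\G_\delta=\{x:\dist(x,V)\ge\delta\}$ and
\[
\|u\|_\delta^2=\int_{\G_\delta}(|u'|^2+|u|^2)dx,\qquad
\|U\|^2_\delta=\sum_m\|u_m\|_\delta^2.
\]
Fix a smooth function $\theta:[0,\infty)\to[0,1]$, equal to $1$ on
$[0,l/2]$ and to $0$ on $[l,\infty)$. Set
$\theta_v(x)=\theta(\dist(x,v))$ and $\Theta=\sum_{v\in V}\theta_v$.
We write $d$ and $\beta$ for multiplication by $d_v$ and $\beta_v$.

Until the end of section \ref{pl}, $I$ is a compact interval and
\begin{equation}\label{z}
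z=\lambda+i\vare,\qquad\lambda\in I,\quad|\vare|\le1.
\end{equation}
Constants may depend on $I$, but not on $z$. We fix $n_0\ge1$, large
enough in terms of $I$ and the system. In particular,
$r_m-\lambda\asymp|m|$ for $|m|\ge n_0$.

\begin{lem}\label{one}
Let $u\in\CW$, $|m|=n$ and $g=(L_m-z)u$. For all $n$,
\begin{align}
\|\gamma u\|&\le C\langle n\rangle^{1/4}(\|u\|+\|g\|),\label{tr}\\
\|u\|_\delta&\le C_\delta\langle n\rangle^{-1/2}(\|u\|+\|g\|).
\label{inn}
\end{align}
For $n\ge n_0$,
\begin{gather}
\|u\|\le C\bigl(\langle n\rangle^{-1/4}\|\gamma u\|+\|g\|\bigr),
\label{back}\\
\|\partial u+\sqrt{r_m-\lambda}\,d\gamma u\|\le
C\bigl(n^{-1/4}\|g\|+(|\vare|n^{-1/2}+n^{-2})\|\gamma u\|\bigr).
\label{dn}
\end{gather}
If $I\cap\Sigma=\emptyset$, then \eqref{back} holds for all $n$, and
so does
\begin{equation}\label{reg}
\|\partial u\|\le C_n(\|\gamma u\|+\|g\|).
\end{equation}
\end{lem}

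\begin{proof}
Let $n\ge n_0$ and $\kappa=\sqrt{r_m-z}$, $\re\kappa>0$. Then
$\re\kappa\asymp|\kappa|\asymp\sqrt n$ and
$|\kappa-\sqrt{r_m-\lambda}|\le C|\vare|n^{-1/2}$. The function
\[
w=\sum_{v\in V}u(v)\theta_ve^{-\kappa\dist(\cdot,v)}
\]
satisfies $\gamma w=\gamma u$, $\partial w=-\kappa d\gamma u$ and
$\|w\|\asymp n^{-1/4}\|\gamma u\|$. Because of the exponential
factor, $\|(L_m-z)w\|$ and $\|w\|_\delta$ are $O(n^{-2})\|\gamma u\|$.
Hence $\tilde u=u-w$ vanishes on $V$, and $\tilde g=(L_m-z)\tilde u$
satisfies $\|\tilde g\|\le\|g\|+Cn^{-2}\|\gamma u\|$. By
\eqref{green},
$\|\tilde u'\|^2+(r_m-\lambda)\|\tilde u\|^2=\re(\tilde g,\tilde u)$.
Together with the equation this gives
\[
n\|\tilde u\|+\sqrt n\|\tilde u'\|+\|\tilde u''\|\le C\|\tilde g\|,
\]
and therefore
$\|\partial\tilde u\|^2\le C\|\tilde u'\|(\|\tilde u'\|+\|\tilde u''\|)
\le Cn^{-1/2}\|\tilde g\|^2$. The estimates \eqref{tr}--\eqref{dn}
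for $n\ge n_0$ follow on writing $u=w+\tilde u$.

For $n<n_0$ we have $\|u''\|\le C(\|u\|+\|g\|)$, which gives
\eqref{tr} and \eqref{inn}. If $I\cap\Sigma=\emptyset$, the operators
$(\BD+r_m-z)^{-1}$ are uniformly bounded. Applying this to
$u-\sum_v u(v)\theta_v$ we get \eqref{back} for $n<n_0$. Finally,
\eqref{reg} follows from \eqref{back} and the equation.
\end{proof}

\subsection{Boundary values. Self-adjointness.}
Let $\mathcal G_n$ be the space $\ell^2$ over the pairs
$(v,m)\in V\times\CM$ with $|m|=n$. Define
$a:\mathcal G_{n+1}\to\mathcal G_n$ and its adjoint by
\[
(af)(v,m)=\sqrt{m_v+1}\,f(v,m+e_v),\qquad
(a^*f)(v,m)=\sqrt{m_v}\,f(v,m-e_v),
\]
with $a=0$ on $\mathcal G_0$. For $U\in\CD$ define
$f_n\in\mathcal G_n$ by $f_n(v,m)=u_m(v)$, and put
\[
\rho_n=\|f_n\|,\qquad x_n=\|af_n\|,\qquad y_n=\|a^*f_n\|.
\]
The operators $a^*a$ and $aa^*$ multiply by $m_v$ and $m_v+1$, so
\begin{equation}\label{ccr}
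y_n^2=x_n^2+\rho_n^2\le(n+1)\rho_n^2.
\end{equation}
The conditions \eqref{match} take the form
\begin{equation}\label{vm}
\partial U_n=\beta(af_{n+1}+a^*f_{n-1}),\qquad f_{-1}=0,
\end{equation}
and \eqref{tr} shows that
\begin{equation}\label{apr}
\sum_n\langle n\rangle^{-1/2}\rho_n^2<\infty.
\end{equation}

\begin{prop}\label{sa}
The operator $\BA$ is self-adjoint.
\end{prop}

\begin{proof}
Let $U,\tilde U\in\CD$. By \eqref{green} and \eqref{vm},
\[
\sum_{j\le n}\bigl(((\BA U)_j,\tilde U_j)-(U_j,(\BA\tilde U)_j)\bigr)
=(\beta af_{n+1},\tilde f_n)-(f_n,\beta a\tilde f_{n+1}).
\]
By \eqref{apr}, the right-hand side divided by $\langle n\rangle$ is
absolutely summable. So it tends to zero along a subsequence, and
$\BA$ is symmetric.

Now let $W\sim\{w_m\}$ be in the domain of $\BA^*$. First test
against elements with a single component $u_m\in\CW$, where
$\gamma u_m=\partial u_m=0$. This shows that $w_m\in\CW$ and
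$\BA^*W\sim\{L_mw_m\}$. Next take $u_m=\theta_v$, let $u_{m\pm e_v}$
be the multiples of $\theta_v\dist(\cdot,v)$ prescribed by
\eqref{match}, and let the other components vanish. Then
\eqref{green} yields the condition \eqref{match} for $W$ at $(v,m)$.
Thus $W\in\CD$.
\end{proof}

\section{The Tur\'an determinant}\label{tur}

In this section and the next two we assume that $\sup_v\mu_v<1$. For
the moment $I$ is allowed to meet $\Sigma$.

\subsection{Two inequalities.}
Let $U\in\CD$ and $F=(\BA-z)U$. For $n\ge n_0$ define
\[
T_n=\tfrac12(x_n^2+y_n^2)-\re(af_{n+1},a^*f_{n-1}).
\]
The error terms will be measured by
\begin{gather*}
\zeta_n=n^{-1/4}\|F_n\|+|\vare|n^{-1/2}\rho_n,\\
\xi_n=(\zeta_n+\zeta_{n+1})(\rho_n+\rho_{n+1}),\qquad
\Xi=\sum_{n\ge n_0}\xi_n.
\end{gather*}

\begin{lem}\label{main}
For $n\ge n_0$, with constants independent of $U$ and $z$,
\begin{gather}
\tfrac12(x_n^2+y_n^2)+c\rho_n^2\le x_{n+1}y_{n-1}+C\sqrt n\,\Xi,
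\label{m1}\\
\sum_{j\le n}\rho_j^2\le C\sqrt n\,\Xi+C\sum_{j\le n_0+1}\rho_j^2.
\label{m2}
\end{gather}
\end{lem}

\begin{proof}
On $\mathcal G_n$, $n\ge n_0$, let $b$ be multiplication by
$b(v,m)=\beta_v^{-1}d_v\sqrt{r_m-\lambda}\asymp\sqrt n$. By
\eqref{vm} and \eqref{dn},
\begin{equation}\label{rec}
af_{n+1}+bf_n+a^*f_{n-1}=h_n,\qquad
\|h_n\|\le C(\zeta_n+n^{-2}\rho_n).
\end{equation}
Since $r_m\ge\nu_v^2m_v$, we have
\begin{equation}\label{b}
b(v,m+e_v)^2-b(v,m)^2=4\mu_v^2,\qquad
b(v,m)^2\ge4\mu_v^2(m_v+1)-C.
\end{equation}
Fix $\mu'$ with $\sup_v\mu_v<\mu'<1$. If $n_0$ is large, \eqref{b}
implies
\begin{equation}\label{key}
0\le\bigl(b(v,m+e_v)-b(v,m)\bigr)\sqrt{m_v+1}
\le\frac{2\mu_v^2\sqrt{m_v+1}}{b(v,m)}\le\mu'.
\end{equation}
This is the only place where the strength of the coupling is used.

\vskip0.2cm
{\it Step 1: $T_n$ increases, up to errors.} Use \eqref{rec} to
eliminate $a^*f_{n-1}$ from $T_n$ and $af_{n+2}$ from $T_{n+1}$. In
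view of \eqref{ccr}, the result is
\[
T_{n+1}-T_n=Q_n+\re(af_{n+1},h_n)-\re(h_{n+1},a^*f_n),
\]
where
\[
Q_n=\tfrac12(\rho_n^2+\rho_{n+1}^2)+\re(f_{n+1},(ba^*-a^*b)f_n).
\]
By \eqref{key}, $Q_n\ge\frac12(1-\mu')(\rho_n^2+\rho_{n+1}^2)$. The
bound for $h_n$ now gives
\begin{equation}\label{inc}
c(\rho_n^2+\rho_{n+1}^2)\le(1-Cn^{-3/2})Q_n
\le T_{n+1}-T_n+C\sqrt n\,\xi_n.
\end{equation}

\vskip0.2cm
{\it Step 2: a lower bound for the rate of increase.} We claim that
\begin{equation}\label{rate}
T_n\le(n+C)(Q_{n-1}+Q_n)+C\sqrt n\,\xi_n,\qquad n>n_0.
\end{equation}
Fix $(v,m)$ with $|m|=n$ and put $k=m_v\le n$. Let $\phi,b,h$ be the
values of $f_n,b,h_n$ at $(v,m)$. Let $\phi_\pm,b_\pm$ be the values
of $f_{n\pm1},b$ at $(v,m\pm e_v)$; if $k=0$, the terms with $\phi_-$
are omitted. Write $S=|\phi|^2+|\phi_+|^2+|\phi_-|^2$. The equation
\eqref{rec} says that $\sqrt{k+1}\,\phi_++\sqrt k\,\phi_-=h-b\phi$.
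Hence $T_n$ is the sum over $(v,m)$ of
\[
t=(k+\tfrac12)|\phi|^2+\tfrac{k+1}2|\phi_+|^2+\tfrac k2|\phi_-|^2
-\tfrac12|h-b\phi|^2.
\]
Consider also
\[\begin{split}
w=|\phi|^2&+\tfrac12|\phi_+|^2+\tfrac12|\phi_-|^2\\
&+\re\,\overline\phi\bigl((b_+-b)\sqrt{k+1}\,\phi_+
+(b-b_-)\sqrt k\,\phi_-\bigr).
\end{split}\]
By \eqref{key}, $w\ge0$. The sum of $w$ over $(v,m)$ is at most
$Q_{n-1}+Q_n$: it contains all the terms of the latter, except the
terms $\frac12|f_{n+1}(v,m')|^2$ with $m'_v=0$.

By \eqref{b}, both $b_+-b$ and $b-b_-$ equal $2\mu_v^2/b+O(n^{-3/2})$.
Using the equation again, we find
\[
kw=k(1-2\mu_v^2)|\phi|^2+\tfrac k2(|\phi_+|^2+|\phi_-|^2)
+O(S+\sqrt n|h\phi|).
\]
Also, $\frac12|h-b\phi|^2\ge(2\mu_v^2k-C)|\phi|^2-b|h\phi|$ by
\eqref{b}. Therefore
\[
t\le kw+C(S+\sqrt n|h\phi|)\le nw+C(S+\sqrt n|h\phi|).
\]
The sum of $S$ over $(v,m)$ is at most $C(Q_{n-1}+Q_n)$, so summation
gives \eqref{rate}.

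\vskip0.2cm
{\it Step 3.} Combining \eqref{inc} and \eqref{rate}, we obtain, with
some constant $C_1$,
\[
T_{n-1}\le(n+C_1)\bigl(T_{n+1}-T_{n-1}
+C\sqrt n(\xi_{n-1}+\xi_n)\bigr),\qquad n>n_0.
\]
Put $\tau_n=(n+1+C_1)^{-1/2}\max(T_n,0)$. Since
$1+1/y\ge\sqrt{(y+2)/y}$ for $y=n+C_1$, it follows that
\[
\tau_{n-1}\le\tau_{n+1}+C(\xi_{n-1}+\xi_n).
\]
On the other hand, $|T_n|\le Cn(\rho_{n-1}^2+\rho_n^2+\rho_{n+1}^2)$,
so $\sum\tau_n/n<\infty$ by \eqref{apr}. Thus $\liminf\tau_n=0$ along
the even and along the odd integers. Iterating the last inequality,
we conclude that
\[
T_n\le C\sqrt n\,\Xi,\qquad n\ge n_0.
\]
Now \eqref{inc} gives $T_n+c\rho_n^2\le C\sqrt n\,\Xi$, which implies
\eqref{m1}. Summing \eqref{inc} from $n_0$ to $n$ gives \eqref{m2}.
\end{proof}

\subsection{Uniqueness.}
When $\Xi=0$, the inequality \eqref{m1} expresses a strict
logarithmic convexity. The next lemma, which concerns numerical
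sequences only, exploits this.

\begin{lem}\label{seq}
Let the numbers $x_n,y_n,\rho_n\ge0$ satisfy \eqref{ccr}, and
\eqref{m1} with $\Xi=0$ for all $n\ge n_0$. If $\rho_n$ grows at most
polynomially, then $\rho_n=0$ for all $n\ge n_0$.
\end{lem}

\begin{proof}
Suppose that $\rho_j>0$ for some $j\ge n_0$. Then $x_{j+1}>0$ by
\eqref{m1}, and $\rho_{j+1}>0$ by \eqref{ccr}. By induction, the
ratios $s_n=x_{n+1}/y_n$ are defined and positive for $n\ge j$. As
$x_ny_n\le(n+1)\rho_n^2$, the left-hand side of \eqref{m1} is at
least $(1+\frac c{n+1})x_ny_n$. Hence
\[
s_n\ge\Bigl(1+\frac c{n+1}\Bigr)s_{n-1},\qquad n>j,
\]
and $s_n\to\infty$. But $y_{n+1}\ge x_{n+1}=s_ny_n$, so $y_n$ grows
faster than exponentially. This is a contradiction.
\end{proof}

If $I\cap\Sigma=\emptyset$, the recurrence can also be run backwards.
Indeed, $\rho_{n-1}\le\|a^*f_{n-1}\|$, so \eqref{vm} and \eqref{reg}
give
\begin{equation}\label{down}
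\rho_{n-1}\le C_n(\rho_n+\rho_{n+1}+\|F_n\|),\qquad n\ge1.
\end{equation}

\begin{prop}\label{rel}
Let $\lambda\in\R$, $U\in\CD$, and $((\BA-\lambda)U)_n=0$ for all
$n\ge1$. Then $U_n=0$ for large $n$. If $\lambda\notin\Sigma$, then
all components of $U$ vanish on $V$.
\end{prop}

\begin{proof}
Take $I=\{\lambda\}$ and $z=\lambda$, so that $\Xi=0$. By Lemmas
\ref{main} and \ref{seq}, $\rho_n=0$ for $n\ge n_0$. It remains to
apply \eqref{back} and \eqref{down}.
\end{proof}

\section{Proof of Theorem \ref{loc}}\label{pl}

In this section $I\cap\Sigma=\emptyset$, and $\BR(z)=(\BA-z)^{-1}$.

\subsection{Limiting absorption.}
Let $\Pi_p$, $p\in\N_0$, be the projection in $\GH$ onto the
components with $2^p\le|m|+1<2^{p+1}$. We use the norms
\[
\|U\|_*=\sup_p\|\Pi_pU\|,\qquad\|F\|_\sharp=\sum_p\|\Pi_pF\|,
\]
analogous to those of Agmon and H\"ormander \cite{AH}. They contain
no weight in $x$.

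\begin{prop}\label{lap}
For all $U\in\CD$ and all $z$ as in \eqref{z},
\[
\|U\|_*\le C\|(\BA-z)U\|_\sharp.
\]
\end{prop}

\begin{proof}
Let $F=(\BA-z)U$. Since
$|\vare|\|U\|^2=|\im(F,U)|\le\|F\|_\sharp\|U\|_*$, the definition of
$\Xi$ and \eqref{tr} give
\[
\Xi\le C\bigl(\|F\|_\sharp\|U\|_*+\|F\|_\sharp^2\bigr).
\]
Suppose that the assertion fails. Then there is a sequence of pairs
$(U,z)$ along which $\|U\|_*=1$ and $\|F\|_\sharp\to0$, and hence
$\Xi\to0$. By \eqref{tr}, $\rho_n\le C\langle n\rangle^{1/4}$ along
this sequence. Passing to a subsequence, we may assume that the
numbers $x_n,y_n,\rho_n$ converge for each $n$. (No convergence of
the vectors $f_n$ is needed.) By \eqref{m1}, the limits satisfy the
hypotheses of Lemma \ref{seq}. So $\rho_n\to0$ for each $n\ge n_0$
and then, by \eqref{down}, for each $n\ge0$. Now \eqref{m2} shows
that
\[
\sup_n\ \langle n\rangle^{-1/2}\sum_{j\le n}\rho_j^2\to0.
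\]
By \eqref{back} this implies $\|U\|_*\to0$, a contradiction.
\end{proof}

We use the following fact from the theory of smooth operators of Kato
and Lavine; see \cite{K2} and \cite[section XIII.7]{RS}. {\it Let
$\mathbf K$ be bounded, and let
$\|\mathbf K\BR(z)\mathbf K^*\|\le M$ for $\re z\in I$,
$0<|\im z|\le1$. Then the range of $\BE(I)\mathbf K^*$ lies in
$\GH_{a.c.}$, and $\int_\R\|\mathbf KU(t)\|^2dt\le2M\|U\|^2$ for all
$U\in\BE(I)\GH$.}

By Proposition \ref{lap} this applies to $\mathbf K=\Pi_p$, with $M$
independent of $p$. Hence the spectrum in $I$ is absolutely
continuous, and
\begin{equation}\label{sm}
\int_\R\|\Pi_pU(t)\|^2dt\le C\|U\|^2,\qquad U\in\BE(I)\GH.
\end{equation}
Summation over $p\le\log_2(L+1)$ gives \eqref{soj}.

Suppose that some $\lambda\in I$ is not in $\sigma(\BA)$. Choose
$w\in\CW$ with $\gamma w=0$ and $\partial w\ne0$. Let $F$ have the
single component $(\BD-\lambda)w$, at $m=0$, and let
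$U=\BR(\lambda)F$. By Proposition \ref{rel} all components of $U$
vanish on $V$. Since $\lambda\notin\sigma(\BD)$, we get $u_0=w$. But
\eqref{match} gives $\partial u_0=0$. This contradiction shows that
$I\subset\sigma(\BA)$.

\subsection{Estimates away from the oscillators.}

\begin{lem}\label{away}
Let $\delta>0$, and let $z$ be as in \eqref{z} with $\vare\ne0$. Then
\begin{align}
\int_\R\|U(t)\|_\delta^2dt&\le C_\delta\|U\|^2,
&&U\in\BE(I)\GH;\label{a1}\\
\int_I\|\BR(\lambda+i\vare)F\|_l^2d\lambda&\le C\|F\|^2,
&&F\in\GH;\label{a2}\\
\|\BR(z)F\|_l&\le C\|F\|,&&F=\one_{\G_l}F.\label{a3}
\end{align}
\end{lem}

\begin{proof}
By \eqref{inn}, for $U\in\CD$ and any $z$ as in \eqref{z},
\begin{equation}\label{a4}
\|U\|_\delta^2\le C_\delta\sum_p2^{-p}
\bigl(\|\Pi_pU\|^2+\|\Pi_p(\BA-z)U\|^2\bigr).
\end{equation}
Together with \eqref{sm} this proves \eqref{a1}.

Choose a compact interval $I'$, disjoint from $\Sigma$, which
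contains $I$ in its interior. For $F\in\BE(I')\GH$ the estimate
\eqref{a2} follows from \eqref{a1} for $I'$ and Plancherel's theorem.
For $F\perp\BE(I')\GH$ we have $\|\BR(z)F\|\le C\|F\|$, and it
follows from \eqref{a4}.

Finally, let $F\sim\{g_m\}$ be supported in $\G_l$, and put
\[
W\sim\{(1-\Theta)(\BD+r_m-z)^{-1}g_m\}.
\]
The components of $W$ vanish near $V$, so $W\in\CD$. We have
$\|W\|\le C\|F\|$ and $(\BA-z)W=F+\tilde F$, where
\[
\tilde F\sim\{(2\Theta'd/dx+\Theta'')(\BD+r_m-z)^{-1}g_m\}.
\]
By \eqref{inn}, $\|\tilde F_n\|\le C\langle n\rangle^{-1/2}\|F_n\|$,
whence $\|\tilde F\|_\sharp\le C\|F\|$. Since
$\BR(z)F=W-\BR(z)\tilde F$, Proposition \ref{lap} gives
$\|\BR(z)F\|_*\le C\|F\|$. Now \eqref{a3} follows from \eqref{a4}.
\end{proof}

\subsection{Exponential localization.}
Take a finite number $R$ with $0\le R\le\dist(X,Y)$, and let
$\psi_0=\min(\dist(\cdot,Y),R)$. Mollify $\psi_0$ along the edges and
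patch it with constants near the vertices. This gives a bounded real
function $\psi$, smooth on the edges and constant within distance $l$
of each vertex, such that
\[
|\psi-\psi_0|+|\psi'|+|\psi''|\le C,
\]
where $C$ depends only on $l$. For $0<\eta\le1$, multiplication by
$e^{\pm\eta\psi}$ preserves $\CD$, by \eqref{a4}. We have
\[
e^{\eta\psi}\BA e^{-\eta\psi}=\BA+\mathbf B,\qquad
\mathbf B=2\eta\psi'\frac d{dx}+\eta\psi''-\eta^2\psi'^2.
\]
The element $\mathbf BU$ is supported in $\G_l$, and
$\|\mathbf BU\|\le C\eta\|U\|_l$.

For $\vare\ne0$ let $\BR_\eta(z)=e^{\eta\psi}\BR(z)e^{-\eta\psi}$, so
that $\BR_\eta=\BR-\BR\mathbf B\BR_\eta$. By \eqref{a3},
\[
\|\BR_\eta(z)F\|_l\le\|\BR(z)F\|_l+C\eta\|\BR_\eta(z)F\|_l,
\qquad F\in\GH,
\]
and all terms are finite. Fix $\eta$ so that $C\eta\le1/2$; this
choice does not depend on $X,Y,R$ or $z$. Then
$\|\BR_\eta(z)F\|_l\le2\|\BR(z)F\|_l$. Hence, for $F,G\in\GH$,
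\[\begin{split}
|((\BR_\eta(z)-\BR(z))F,G)|
&=|(\mathbf B\BR_\eta(z)F,\BR(\overline z)G)|\\
&\le C\|\BR(z)F\|_l\|\BR(\overline z)G\|_l.
\end{split}\]
By \eqref{a2}, the integral of the right-hand side over
$\lambda\in I$ is at most $C\|F\|\|G\|$, uniformly in $\vare$.

The Poisson integral of $\varphi$ converges boundedly to $\varphi$,
almost everywhere in $I$ and everywhere outside $I$. Since the
spectrum in $I$ is absolutely continuous, it follows that
\[
\varphi(\BA)=\lim_{\vare\downarrow0}\frac1{2\pi i}\int_I
\varphi(\lambda)\bigl(\BR(\lambda+i\vare)-\BR(\lambda-i\vare)\bigr)
d\lambda
\]
in the strong sense. Consequently
\[
\|e^{\eta\psi}\varphi(\BA)e^{-\eta\psi}-\varphi(\BA)\|\le C.
\]
As $\psi\le C$ on $Y$ and $\psi\ge R-C$ on $X$, we obtain
$\|\one_X\varphi(\BA)\one_Y\|\le Ce^{-\eta R}$. This proves
\eqref{dl}, and with it Theorem \ref{loc}.

\vskip0.2cm
The constants in the theorem cannot in general be uniform up to
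$\Sigma$. For the chain, let $U$ have the single component
$u_0=R^{-1/2}\chi(x/R)\sin\pi x$, with $0\ne\chi\in C_0^\infty(\R)$
and $R$ large. Then $\|(\BA-\pi^2)U\|=O(1/R)$, so most of this state
has no quanta for a time of order $R$. Since $\pi^2$ is not an
eigenvalue (Theorem \ref{line}), the constant in \eqref{soj} must be
unbounded as $I$ approaches $\pi^2$.

\section{Proof of Theorems \ref{capt} and \ref{line}}\label{pc}

\subsection{Capture of the particle.}
Part 1 of Theorem \ref{capt} follows from Theorem \ref{loc} and
Proposition \ref{rel}, since a countable set carries no continuous
measure.

For part 3 we use the standard argument of smooth scattering theory.
The graph $\G^\circ$ satisfies our assumptions, with a smaller $l$.
Its exceptional set $\Sigma^\circ$ is countable, because the
Dirichlet operator on $\G^\circ$ has a locally finite set of
eigenvalues as its spectrum, and the closure of $\{r_m\}$ lies in a
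translate of $\Sigma$. Let $I,I'$ be compact intervals disjoint from
$\Sigma\cup\Sigma^\circ$, with $I$ in the interior of $I'$, and let
$U\in\BE(I)\GH$. Such elements span a dense subset of $\GH_{a.c.}$.
The function $\|U(t)\|_\delta$ is Lipschitz by \eqref{a4} and square
integrable by \eqref{a1}. Hence
\begin{equation}\label{zero}
\|\one_{\G_\delta}U(t)\|\to0,\qquad|t|\to\infty,
\end{equation}
for each $\delta>0$. By density, \eqref{zero} holds on all of
$\GH_{a.c.}$.

Multiplication by $\Theta$ maps $\CD$ into the domain of $\BA^\circ$.
The coefficients of
$\BA^\circ\Theta-\Theta\BA=-2\Theta'd/dx-\Theta''$ are supported in
$\G_{l/2}$. Put
\[
Z(t)=e^{it\BA^\circ}\Theta U(t),\qquad
J(t,t')=\Bigl|\int_t^{t'}\|U(\tau)\|^2_{l/2}\,d\tau\Bigr|^{1/2}.
\]
Differentiating $Z(t)$ and using the Cauchy--Schwarz inequality, we
get
\begin{gather*}
\|Z(t')-Z(t)\|\le C|t'-t|^{1/2}J(t,t'),\\
\|\BE^\circ(I')(Z(t')-Z(t))\|\le CJ(t,t').
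\end{gather*}
For the second bound one pairs with an element of
$\BE^\circ(I')\GH^\circ$ and applies \eqref{a1} to $\BA^\circ$. This
bound shows that $\BE^\circ(I')Z(t)$ converges as $t\to\pm\infty$.
Next, take $\chi(\lambda)=\int\hat\chi(\tau)e^{-i\tau\lambda}d\tau$,
smooth, supported in $I'$ and equal to $1$ on $I$. Since
$\chi(\BA)U=U$, the first bound and dominated convergence give
\[
\|\chi(\BA^\circ)Z(t)-Z(t)\|\le
\int|\hat\chi(\tau)|\,\|Z(t+\tau)-Z(t)\|\,d\tau\to0.
\]
So the limits $\Omega_\pm U=\lim_{t\to\pm\infty}Z(t)$ exist, first
for our $U$ and then on all of $\GH_{a.c.}$.

By \eqref{zero}, $(1-\Theta)U(t)\to0$. Thus $\Omega_\pm$ is isometric
and the first relation in \eqref{lim} holds. Since $\Omega_\pm$
intertwines the two unitary groups, its range lies in
$\GH^\circ_{a.c.}$. Interchanging $\BA$ and $\BA^\circ$ we obtain an
isometry from $\GH^\circ_{a.c.}$ to $\GH_{a.c.}$, which is the
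adjoint of $\Omega_\pm$. Hence $\Omega_\pm$ is unitary.

The group $e^{-it\BA^\circ}$ commutes with each $\one_{\G^v}$.
Therefore the sequence $\{\SP_{U(t)}(\G^v)\}_{v\in V}$ converges in
$\ell^1(V)$ to $\{\|\one_{\G^v}\Omega_\pm U\|^2\}_{v\in V}$, whose
sum is $\|U\|^2$. Together with \eqref{zero} this gives the second
relation in \eqref{lim}. It also gives part 2 for $U\in\GH_{a.c.}$,
because the orbit over a bounded time interval is compact. For $U$ in
the closed span of the eigenvectors the whole orbit is precompact.
So part 2 holds for every $U$, and Theorem \ref{capt} is proved.

\subsection{Absence of eigenvalues on the line.}
Let $\G=\R$ and $\BA U=\lambda U$. By Proposition \ref{rel},
$u_m=0$ for large $|m|$.

We first show that $u_m=0$ whenever $r_m\ge\lambda$. Otherwise,
choose $m$ with $r_m\ge\lambda$, $u_m\ne0$ and $|m|$ maximal. Then
$u_{m+e_v}=u_{m+2e_v}=0$ for each $v\in V$, and \eqref{match} at
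$(v,m+e_v)$ gives $u_m(v)=0$. By \eqref{green},
$\|u_m'\|^2=(\lambda-r_m)\|u_m\|^2\le0$, which is impossible.

Let $\ell(m)$ be the leftmost point of $\supp m$, with
$\ell(0)=+\infty$. We claim that $u_m(x)=0$ for $x\le\ell(m)$, and
use downward induction on $|m|$. If $v<\ell(m)$, then $m_v=0$ and
$\ell(m+e_v)=v$, so $[u_m'](v)=\beta_vu_{m+e_v}(v)=0$. Thus
$-u_m''=(\lambda-r_m)u_m$ on the whole of $(-\infty,\ell(m))$. We may
assume that $\lambda>r_m$, and then this equation has no non-zero
square integrable solutions. The claim follows.

Now fix $v\in V$, and consider the components with $\ell(m)\ge v$.
They all vanish on $(-\infty,v]$. At the points of $V\cap[v,\infty)$
the conditions \eqref{match} connect these components only with each
other. Hence their derivatives have no jump at $v$, and they vanish
up to the next point of $V$ (or up to $+\infty$, if there is none).
Repeating the argument, we see that they vanish identically. Since
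$v$ is arbitrary, $U=0$. This proves Theorem \ref{line}.

\section{Weak coupling: proof of Theorem \ref{ball}}\label{pb}

We combine the variational approach of \cite{ESII} with the usual
analysis of the lowest polaron band, cf. \cite{Sp,GL}.

\subsection{The quadratic form.}
It is convenient to make the unitary substitution
$u_m\mapsto(-1)^{|m|}u_m$, which changes the sign in \eqref{match}.
The quadratic form of the problem is then
\[
\ba[U]=\sum_m\bigl(\|u_m'\|^2+r_m\|u_m\|^2\bigr)
-2\re\sum_{v,m}\beta_v\sqrt{m_v+1}\,u_{m+e_v}(v)\overline{u_m(v)}.
\]
It is defined on those $U\in\GH$ with $u_m\in H^1(\G)$ for which the
first sum is finite. Let $\mu_*=\min_v\mu_v>1$, $K\ge\max_v\nu_v^2$
and $\kappa_m=\sqrt{r_m+K}$. Then
$2\beta_v\sqrt{m_v+1}\le\mu_*^{-1}d_v\kappa_m$. On each edge issuing
from $v$ we use the inequality
$\kappa\tanh(\kappa l)|u(0)|^2\le\int_0^l(|u'|^2+\kappa^2|u|^2)dx$.
It shows that the modulus of the coupling term is at most
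\[
\mu_*^{-1}\sum_{v,m}d_v\kappa_m|u_m(v)|^2\le
\frac{\coth(l\sqrt K)}{\mu_*}
\sum_m\bigl(\|u_m'\|^2+\kappa_m^2\|u_m\|^2\bigr).
\]
For large $K$ the factor in front is less than $1$. So $\ba$ is
closed and bounded below. Integration by parts shows that its
operator is contained in $\BA$, and hence equals $\BA$.

Write $x+j$ and $m+j$ for the action of $j\in\Z^s$ on $\G$ and on
$\CM$. Choose a Lipschitz map $\Phi:\G\to\R^s$ with
$\Phi(x+j)=\Phi(x)+j$. Since $\G$ is connected,
$\dist(x,y)\le C(1+|\Phi(x)-\Phi(y)|)$. Put $\omega=\min_v\nu_v^2$.
Let $\mathbf P_R$ be the projection which keeps the value $u_m(x)$ if
$\supp m$ lies within distance $R$ of $x$, and replaces it by zero
otherwise.

Suppose that $U$ vanishes outside a set $X\subset\G$ of diameter at
most $R$. The oscillators outside $X$ do not enter the coupling term.
Decomposing $U$ according to their occupation numbers, and using
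$\ba\ge\lambda_0$ for each part with these quanta removed, we get
\[
\ba[U]\ge(\lambda_0+\omega)\|U\|^2-\omega\|\mathbf P_RU\|^2.
\]
For large $R$, pull back by $\Phi$ a partition of unity
$\sum_i\chi_i^2=1$ on $\R^s$, scaled so that on $\G$ the supports
have diameter at most $R$ and $\sum_i\chi_i'^2\le CR^{-2}$. We have
$\ba[U]=\sum_i(\ba[\chi_iU]-\|\chi_i'U\|^2)$. So for $R$ large and
all $U$ in the form domain,
\begin{equation}\label{hvz}
\ba[U]\ge(\lambda_0+\omega/2)\|U\|^2-\omega\|\mathbf P_RU\|^2.
\end{equation}

\subsection{The lowest band.}
The Floquet transform decomposes $\BA$ into a direct integral of
operators $\BA(k)$, $k\in(\R/2\pi\Z)^s$. The form $\ba_k$ of $\BA(k)$
is defined on the families satisfying
\[
u_{m+j}(x+j)=e^{ik\cdot j}u_m(x).
\]
It is given by the same expression as $\ba$, with $x$ and $v$
restricted to a bounded fundamental domain $\G_*$. After the
substitution $U\mapsto e^{ik\cdot\Phi}U$ these forms have a common
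domain and are polynomial in $k$. In particular,
$\lambda(k)=\inf\sigma(\BA(k))$ is continuous and
$\min_k\lambda(k)=\lambda_0$.

Both sides of \eqref{hvz} are translation invariant. Hence this
inequality holds for almost all $\ba_k$, and by continuity for all of
them. Over $\G_*$ the projection $\mathbf P_R$ keeps only finitely
many components, so it is compact on the form domain. Thus the
spectrum of $\BA(k)$ below $\lambda_0+\omega/2$ is discrete.

Suppose that $\lambda(k)=\lambda_0$, let $U$ be a corresponding
eigenvector, and put $w_m=|u_m|$. Then $\ba_0[W]\le\ba_k[U]$, so $W$
is a ground state of $\BA(0)$ and equality holds. The matching
conditions for $W$, with the changed sign, give $[w_m']\le0$ at every
vertex. If $w_m$ vanishes at a point, its outgoing derivatives there
are non-negative, and so they all vanish. By connectedness
$w_m\equiv0$. The matching conditions then give $w_{m\pm e_v}(v)=0$
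for every $v$, and repeating the argument we get $W=0$. Hence all
$w_m$ are strictly positive.

The equality $\ba_0[W]=\ba_k[U]$ implies $|u_0'|=|w_0'|$, so $u_0$
has constant phase on $\G$. As $u_0(x+j)=e^{ik\cdot j}u_0(x)$, this
forces $k=0$. Moreover, $\lambda_0$ is a simple eigenvalue of
$\BA(0)$, since the component $u_0$ of a ground state has no zeros.

By analytic perturbation theory, there is a ball $O$ about $k=0$ in
which $\lambda(k)$ is a simple isolated eigenvalue, real analytic in
$k$, with a smooth normalized eigenvector $\Psi_k$. It is not
constant, so $\nabla\lambda\ne0$ almost everywhere in $O$. For small
$\vare$, every $U\in\BE([\lambda_0,\lambda_0+\vare))\GH$ has the
Floquet transform $g(k)\Psi_k$ with $g\in L^2(O)$. Up to a
normalizing constant,
\[
\|\one_{\G_*+j}U(t)\|=\Bigl\|\int_O
e^{i(k\cdot j-t\lambda(k))}g(k)\Psi_k\,dk
\Bigr\|_{\ell^2(\CM;L^2(\G_*))}.
\]
Let $g$ be smooth, with compact support in
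$\{k\in O:\nabla\lambda(k)\ne0\}$. Integration by parts shows that
the right-hand side decays faster than any power of $|t|$, uniformly
for $|j|\le c|t|$, if $c$ is small. This gives \eqref{bal} for such
$g$. These functions are dense in $L^2(O)$, and the property
\eqref{bal} is preserved under norm limits. The proof of Theorem
\ref{ball} is complete.

\end{document}
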